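\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\vac}{{\bf 1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large \bf Classification of unitary nonlocal\\ vertex operator algebras}
\end{center}
\begin{center}
Claude\\
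Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that every unitary nonlocal vertex operator algebra has the
form $(U\otimes A)^{G}$, where $U$ is an ordinary unitary vertex
operator algebra, $G$ is a compact group of automorphisms of $U$, and
$A$ is an ergodic $G$-algebra with trivial center. The triple
$(U,G,A)$ is unique. No commutation relation, finite generation or
growth condition is assumed. It follows that the unitary weak quantum
vertex operator algebras are exactly the Drinfeld twists of ordinary
ones, and that unitary twisted tensor products of vertex operator
algebras are smash products over abelian groups.
\end{abstract}

\section{Introduction}
Nonlocal vertex algebras, also called field algebras (see \cite{bk},
\cite{li1}), are obtained from vertex algebras by keeping
associativity and dropping locality. They include the quantum vertex
algebras of Li \cite{li1}, which are modeled on those of Etingof and
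Kazhdan \cite{ek}, and they are closely related to Huang's
meromorphic open-string vertex algebras \cite{h}. A central problem
of the subject is to construct examples. For this purpose Li and Sun
\cite{ls} introduced twisted tensor products, and deformations by
vertex bialgebras were developed in \cite{jklt}. It is natural to ask
how much lies beyond the constructions that start from ordinary
vertex algebras.

In this paper we answer this question for unitary algebras with a
conformal vector. Let $U$ be a unitary vertex operator algebra, let
$G$ be a compact group of automorphisms of $U$, and let $A$ be an
associative $*$-algebra on which $G$ acts ergodically. Then
$$V=(U\otimes A)^{G}$$
is a unitary nonlocal vertex operator algebra. Our main result
(Theorem \ref{tmain}) says that every unitary nonlocal vertex
operator algebra has this form, for a unique triple in which $A$ has
trivial center and $G$ acts faithfully. Thus associativity,
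positivity and the Virasoro algebra already imply locality, up to a
constant matrix-like factor. We deduce that $V$ satisfies
$\mathcal S$-locality if and only if it is a Drinfeld twist of $U$,
and that $\mathcal S$ is then constant (Theorem \ref{tquantum}). We
also determine the unitary twisted tensor products of two vertex
operator algebras (Corollary \ref{ctwisted}). Our results do not
address nonunitary or $\hbar$-adic algebras, and they fail if the
Virasoro algebra is replaced by $\mathfrak{sl}_{2}$ (Remark
\ref{rmobius}).

The group $G$ comes from the duality theorem of Doplicher and Roberts
\cite{dr}. That theorem requires conjugate objects, or in physical
terms finite statistics. The main difficulty is to prove this, since
$V$ is given no exchange relation at all. We attach to a product of
fields, with its points divided into two clusters, the least
conformal weight $m$ that passes between the clusters in its squared
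norm. Infinite statistics corresponds to $m>0$. Positivity of the
Virasoro two-point function gives $m\le c/24$. On the other hand, by
placing fields at roots of unity, we show that every positive value
of $m$ gives rise to a larger one. Hence $m=0$ (Theorem
\ref{tstat}).

We mention the closest earlier work. The duality between $G$ and
$U^{G}$ for a given vertex operator algebra $U$ is due to Dong, Li
and Mason \cite{dlm}. In \cite{bnrt}, compact gauge groups were
derived from positivity for certain bilocal fields in higher
dimensions whose commutation relations are prescribed. Nonlocal
M\"obius covariant theories coming from free probability appear in
\cite{dlr}. Virasoro symmetry alone does not exclude sectors of
infinite dimension \cite{carpi}, so the rationality of our
correlation functions is important. The idea of using the Virasoro
algebra to separate two clusters was suggested by the proof of the
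split property by Morinelli, Tanimoto and Weiner \cite{mtw}; our
argument is different and uses no operator algebras. The passage from
a tensor functor to an ergodic algebra follows \cite{w} and
\cite{pr}.

Section 2 contains the definitions and the basic properties of
correlation functions. Section 3 introduces multilocal fields, and
Section 4 excludes infinite statistics. The classification is proved
in Section 5 and is applied in Section 6 to quantum vertex algebras
and twisted tensor products.

\section{Unitary nonlocal vertex operator algebras}
In this section we define our objects, construct the algebras
$(U\otimes A)^{G}$, and study correlation functions.

A {\em nonlocal vertex algebra} is a vector space $V$ with a vector
$\vac$ and a linear map $Y(\cdot,x):V\to\Hom(V,V((x)))$ such that
$Y(\vac,x)v=v$, $Y(v,x)\vac\in v+xV[[x]]$, and for any $u,v,w\in V$,
\begin{equation}\label{eassoc}
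(x_{0}+x_{2})^{l}Y(u,x_{0}+x_{2})Y(v,x_{2})w
=(x_{0}+x_{2})^{l}Y(Y(u,x_{0})v,x_{2})w
\end{equation}
for some $l\ge0$. The operator $\D v=v_{-2}\vac$ satisfies
$[\D,Y(v,x)]=Y(\D v,x)=\frac{d}{dx}Y(v,x)$. By
\cite[Lemma 2.1]{ls}, for $u,v\in V$ there is $k\ge0$ such that
$(x_{1}-x_{2})^{k}Y(u,x_{1})Y(v,x_{2})$ lies in
$\Hom(V,V((x_{1},x_{2})))$ and
\begin{equation}\label{eassoc2}
\left((x_{1}-x_{2})^{k}Y(u,x_{1})Y(v,x_{2})\right)|_{x_{1}=x_{2}+x_{0}}
=x_{0}^{k}Y(Y(u,x_{0})v,x_{2}).
\end{equation}
The opposite vertex operators are $Y^{o}(u,x)v=e^{x\D}Y(v,-x)u$.

\begin{de}
A {\em nonlocal vertex operator algebra} is a nonlocal vertex algebra
$V=\bigoplus_{n\ge0}V_{n}$, with $V_{0}=\C\vac$ and
$\dim V_{n}<\infty$, together with $\omega\in V_{2}$, subject to two
conditions. First, for $u\in V_{h}$ we have
$Y(u,x)=\sum_{n}u[n]x^{-n-h}$ with $u[n]V_{k}\subset V_{k-n}$.
Second, the operators $L_{n}=\omega[n]$ satisfy the Virasoro
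relations with some central charge $c$, with $L_{-1}=\D$ and
$L_{0}|_{V_{n}}=n$.

We call $V$ {\em unitary} if it is equipped with a positive definite
Hermitian form, linear in the second variable, with $\|\vac\|=1$, and
with an antiunitary graded involution $\theta$ fixing $\vac$ and
$\omega$, such that
\begin{align}
\theta Y(u,x)\theta&=Y^{o}(\theta u,x),\label{epct}\\
(Y(u,x)v,w)&=(v,Y(e^{xL_{1}}(-x^{-2})^{L_{0}}\theta u,x^{-1})w).\label{einv}
\end{align}
Isomorphisms and automorphisms are required to preserve all these
data.
\end{de}

For a vertex algebra $Y^{o}=Y$, and this is the usual notion of a
simple unitary vertex operator algebra (\cite{dl}, \cite{cklw}). We
do not assume that $\omega$ is local with respect to other vectors.

A homogeneous vector is {\em quasi-primary} if it is killed by
$L_{1}$, and {\em primary} if it is killed by all $L_{n}$, $n>0$. In
the unitary case $L_{n}^{\dagger}=L_{-n}$, and $\theta$ commutes with
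$L_{0},L_{\pm1}$. Hence $V$ is spanned by the vectors $\D^{k}u$ with
$u$ quasi-primary, and it is generated as a Virasoro module by
primary vectors. For quasi-primary $u\in V_{h}$ we have
\begin{equation}\label{eadj}
u[n]^{\dagger}=(-1)^{h}(\theta u)[-n],\qquad
[L_{j},u[n]]=((h-1)j-n)u[n+j]\quad(j=0,\pm1),
\end{equation}
where the case $j=1$ is the adjoint of the case $j=-1$.

An ordinary unitary vertex operator algebra $U$ is simple. By
\cite[Theorem 3.9]{li2} it is therefore {\em non-degenerate}: for all
$n$ the map
$$u_{1}\otimes\cdots\otimes u_{n}\otimes f\mapsto
fY(u_{1},x_{1})\cdots Y(u_{n},x_{n})\vac$$
is injective on $U^{\otimes n}\otimes\C((x_{1}))\cdots((x_{n}))$. In
particular $Y(x):U\otimes U\to U((x))$ is injective. If a compact
group $G$ acts faithfully and continuously on $U$, the irreducible
modules occurring in $U$ are thus closed under duals and tensor
constituents. So every irreducible $G$-module occurs in $U$ (cf.
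\cite{dlm}), and hence among its primary vectors.

\begin{de}
A {\em gauge triple} $(U,G,A)$ consists of a unitary vertex operator
algebra $U$, a unital associative $*$-algebra $A$, and a compact
group $G$ acting faithfully by automorphisms on each of them, such
that:

(1) $U$ and $A$ are sums of finite-dimensional continuous
$G$-modules;

(2) $A^{G}=\C1$, and the invariant projection $\tau:A\to\C$ is a
trace with $\tau(a^{*}a)>0$ for $a\ne0$;

(3) the center of $A$ is $\C1$.
\end{de}

By \cite{hls}, the $G$-finite part of any ergodic action on a unital
$C^{*}$-algebra satisfies (2). For a unitary $G$-module $X$ put
$F(X)=(X\otimes A)^{G}$. We view its elements as columns with entries
in $A$, so that $f^{*}g\in A^{G}=\C$ is an inner product. If
$f_{1},\dots,f_{r}$ are orthonormal, then
$p=\sum f_{i}f_{i}^{*}\in\End X\otimes A$ is a projection with
$({\rm Tr}\otimes\tau)(p)=r$. Hence
\begin{equation}\label{emult}
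\dim F(X)\le\dim X.
\end{equation}

\begin{prop}\label{pconstruct}
For a gauge triple $(U,G,A)$, the space $(U\otimes A)^{G}$ is a
unitary nonlocal vertex operator algebra, with conformal vector
$\omega\otimes1$ and with
\begin{gather*}
Y(u\otimes a,x)(v\otimes b)=Y(u,x)v\otimes ab,\\
(u\otimes a,v\otimes b)=(u,v)\tau(a^{*}b),\qquad
\theta(u\otimes a)=\theta u\otimes a^{*}.
\end{gather*}
\end{prop}

\begin{proof}
Identities (\ref{eassoc}), (\ref{epct}) and (\ref{einv}) hold in
$U\otimes A$, the second by skew symmetry of $U$. The map $\theta$ is
antiunitary because $\tau$ is a trace. The weight spaces of the
invariants are finite-dimensional by (\ref{emult}), and the weight
zero space is $A^{G}=\C$.
\end{proof}

For example, let $U$ be the lattice vertex operator algebra of type
$A_{1}$, $G=SO(3)$, and $A=\End W$ with $W$ the irreducible
$SU(2)$-module of dimension $d\ge2$. We get a nonlocal structure on
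the Virasoro module $\bigoplus_{k=0}^{d-1}L(1,k^{2})$.

From now on, $V$ is an arbitrary unitary nonlocal vertex operator
algebra. The mutual locality of $Y$ and $Y^{o}$ on each vector was
observed in \cite{bk}. As for local fields in \cite{nt}, positivity
makes it uniform.

\begin{lem}\label{llocal}
For $u\in V_{h}$ and $w\in V_{k}$ we have
$(x-y)^{h+k}[Y(u,x),Y^{o}(w,y)]=0$. Furthermore,
$Y^{o}(\omega,x)=Y(\omega,x)$.
\end{lem}

\begin{proof}
We may assume that $u,w$ are quasi-primary of positive weight. Let
$v,v'$ be homogeneous. By (\ref{eassoc2}),
$(v,Y(\theta u,x)Y(u,y)v)$ is the expansion of a rational function.
Its pole at $x=y$ has order at most $2h$, as $V$ has no negative
weights. Thus $\|u[-n]v\|^{2}=O(n^{2h-1})$ as $n\to\infty$. By
(\ref{epct}), the modes of $Y^{o}(w,y)$ likewise satisfy
$\|w^{o}[-n]v\|^{2}=O(n^{2k-1})$.

Applying $e^{y\D}$ to (\ref{eassoc}) with $x_{0}=x$, $x_{2}=-y$, we
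get $(x-y)^{l}[Y(u,x),Y^{o}(w,y)]v=0$. So for fixed $d$, the number
$(v',[u[n],w^{o}[d-n]]v)$ is a polynomial in $n$. For large $n$ it
equals $(u[n]^{\dagger}v',w^{o}[d-n]v)=O(n^{h+k-1})$. Its degree is
therefore less than $h+k$, which is the first assertion.

The modes $L'_{n}=\theta L_{n}\theta$ of $Y^{o}(\omega,x)$ satisfy
the Virasoro relations, and $L'_{n}=L_{n}$ for $|n|\le1$. Fix
$d\ge2$. The operator $[L_{n},L'_{d-n}]-(2n-d)L'_{d}$ is a polynomial
in $n$ of degree at most $3$ that vanishes at $n=0,\pm1$. So it
equals $(n^{3}-n)C$ for some operator $C$. Taking $n=d$ and $n=d+1$
gives
$$L_{d}-L'_{d}=(d^{2}-1)C=d(d+1)C.$$
Hence $C=0$ and $L'_{d}=L_{d}$. Taking adjoints covers $d\le-2$.
\end{proof}

A {\em word} is a formal product $u_{1}(z_{1})\cdots u_{n}(z_{n})$
with $u_{i}\in V_{h_{i}}$. It is {\em placed} if the $z_{i}$ are
given distinct values in the upper half plane $\HH$, and then we set
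$$(u_{1}(z_{1})\cdots u_{n}(z_{n}))^{*}
=(\theta u_{n})(\bar z_{n})\cdots(\theta u_{1})(\bar z_{1}).$$
Part (a) of the next result is as in \cite{qi}.

\begin{prop}\label{pcorr}
(a) Each homogeneous component of
$Y(u_{1},z_{1})\cdots Y(u_{n},z_{n})\vac$ is the expansion of a
rational function with denominator
$\prod_{i<j}(z_{i}-z_{j})^{h_{i}+h_{j}}$. The coefficient of $\vac$,
called the {\em correlator} $\la u_{1}(z_{1})\cdots u_{n}(z_{n})\ra$,
is translation invariant and homogeneous of degree $-\sum h_{i}$.

(b) In a correlator, the expansion in $x$ of adjacent factors
$u(z+x)v(z)$ is $(Y(u,x)v)(z)$, and a factor $\omega(y)$ can be moved
to any position.

(c) Correlators are invariant under cyclic permutations of the
factors.

(d) The form $\la X^{*}X'\ra$ on linear combinations of placed words
is positive semidefinite.
\end{prop}

\begin{proof}
We have $Y(u_{n},z_{n})\vac=Y^{o}(u_{n},z_{n})\vac$. After
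multiplication by $\prod_{i<j}(z_{i}-z_{j})^{h_{i}+h_{j}}$, Lemma
\ref{llocal} lets us move $Y^{o}(u_{n},z_{n})$ to the far left. By
induction the result has no negative powers of $z_{1},\dots,z_{n-1}$,
and it has none of $z_{n}$. With the grading and $\D$-covariance this
gives (a). It also gives (c), because
$(\vac,Y^{o}(u,z)w)=(\vac,Y(u,z)w)$. To see this last identity, take
$u$ quasi-primary and compute
$$(\vac,u^{o}[n]w)=((\theta u)[n]\theta w,\vac)
=(-1)^{h}((\theta u)[-n]\vac,w)=(\vac,u[n]w).$$
Part (b) follows from (\ref{eassoc2}) and Lemma \ref{llocal}.

For (d), it suffices to treat quasi-primary $u_{i}$, since
derivatives are limits of differences. For distinct points of the
unit disc, $Y(u_{1},z_{1})\cdots Y(u_{n},z_{n})\vac$ has finite norm.
Indeed, the expectation of $q^{L_{0}}$ in this vector is the
expansion of a rational function of $q$ without poles in $|q|\le1$.
By (\ref{eadj}), inner products of such vectors are correlators in
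which the adjoint of $u(z)$ is
$(-\bar z^{-2})^{h}(\theta u)(1/\bar z)$. Also by (\ref{eadj}),
correlators are unchanged by $u(z)\mapsto\gamma'(z)^{h}u(\gamma z)$
for M\"obius maps $\gamma$. Taking $\gamma$ to map $\HH$ onto the
disc, we obtain (d).
\end{proof}

\section{Multilocal fields}
In this section we enlarge the set of words by allowing operator
product expansions between factors that are not adjacent.

\begin{de}
A {\em (multilocal) field} is an expression in finitely many
variables, called {\em legs}, each having an integer weight. Fields
are obtained from words, in which $z_{i}$ has weight $h_{i}$, by
repeating the following operations:

(1) products of fields with disjoint sets of legs, and linear
combinations of fields with the same legs and weights;

(2) {\em fusion}: given a nonempty set $S$ of legs, of total weight
$h_{S}$, and distinct numbers $w_{i}$ $(i\in S)$, we expand
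$$\epsilon^{h_{S}}f|_{z_{i}=y+\epsilon w_{i}\ (i\in S)}
=\sum_{r}\epsilon^{r}f_{r}$$
and take one coefficient $f_{r}$, in which $S$ is replaced by a leg
$y$ of weight $r$;

(3) deletion of a leg of weight $0$ on which the field does not
depend.

\noindent The correlator $\la f\ra$ is defined by performing the same
operations on correlators of words. We identify $f$ with $0$ if
$\la gf\ra=0$ for all words $g$.
\end{de}

Correlators of fields are rational with poles only on the diagonals.
They are translation invariant, and homogeneous of degree minus the
total weight. We have $\la fg\ra=\la gf\ra$, so the identification is
compatible with products, and $\omega(y)$ commutes with every field.

Let $f\mapsto f^{\theta}$ be the antilinear operation that reverses
products, applies $\theta$ to vectors and conjugates the numbers
$w_{i}$. For a field placed at distinct points of $\HH$, set
$f(z)^{*}=f^{\theta}(\bar z)$. Since fusion is given by a Cauchy
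integral, Proposition \ref{pcorr}(d) holds for placed fields. In
particular $f^{\theta}$ is well defined, and
$\la f^{\theta}f\ra\ne0$ whenever $f\ne0$. Here and below, different
factors of a product have independent variables.

For a set $S$ of legs, let $\ord_{S}\la f\ra$ be the order at
$\epsilon=0$ of
$\epsilon^{h_{S}}\la f\ra|_{z_{i}=\epsilon w_{i}\,(i\in S)}$, where
the $w_{i}$ and the other legs are generic. Define
$$m(f,S)=\ord_{\tilde S}\la f^{\theta}f\ra,$$
where $\tilde S$ is the union of the copies of $S$ in the two
factors. This number is finite if $f\ne0$. The Cauchy--Schwarz
inequality for $\epsilon>0$ gives
\begin{equation}\label{ecs}
\ord_{S\cup S'}\la f^{\theta}g\ra\ge\tfrac12\left(m(f,S)+m(g,S')\right).
\end{equation}

\begin{lem}\label{lorder}
(a) Fusing a set of legs that is contained in $S$ or disjoint from
$S$ does not decrease $\ord_{S}\la f\ra$. (In the first case the new
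leg is counted in $S$.)

(b) We have $\ord_{S}\la f\ra\ge0$ for all $f$ and $S$. In
particular, a field with a leg of negative weight is zero, and the
pole between legs of weights $h_{i},h_{j}$ has order at most
$h_{i}+h_{j}$.
\end{lem}

\begin{proof}
Suppose that $S_{0}\subset S$ is fused with constants $v_{i}$. The
scaled correlator of $f_{r}$, with its new leg at $\epsilon w$, is
the coefficient of $\delta^{r}$ in
$\delta^{h_{S_{0}}}\epsilon^{h_{S}}\la f\ra$ with
$z_{i}=\epsilon(w+\delta v_{i})$ for $i\in S_{0}$. This gives (a),
the disjoint case being clear.

By (a) it suffices to prove (b) for words. The cases where $S$ is
empty or contains all legs are trivial. Otherwise the word, read
cyclically, consists of $2r$ blocks lying alternately in $S$ and
outside $S$. If $r=1$, rotate $S$ to the right end. The scaling then
acts by $\epsilon^{L_{0}}$, and $L_{0}\ge0$. If $r\ge2$, write the
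word, after a rotation, as $f^{\theta}g$ with $r$ blocks in each
factor. Each of $f^{\theta}f$ and $g^{\theta}g$ has $2r-2$ cyclic
blocks, so (\ref{ecs}) and induction apply.
\end{proof}

For a leg $z_{i}$ of $f$, define fields $L_{k}^{(i)}f$ by the
expansion $\omega(t)f=\sum_{k}(t-z_{i})^{-k-2}L_{k}^{(i)}f$. On words
this is the action of $L_{k}$ on the $i$th vector. A contour around a
cluster is the sum of contours around its points. Thus for a fusion
with new leg $y$, and $k\ge-1$,
\begin{equation}\label{evir}
L_{k}^{(y)}f_{r}=\sum_{i\in S}\sum_{j=-1}^{k}\binom{k+1}{j+1}
w_{i}^{k-j}\,(L_{j}^{(i)}f)_{r-k}.
\end{equation}
Note that $(\partial_{z_{i}}f)_{r}=\partial_{w_{i}}f_{r}$. It follows
by induction that $L_{-1}^{(i)}=\partial_{z_{i}}$ and that
$L_{0}^{(i)}$ is multiplication by the weight of the leg.

Call $f$ {\em primary} if $L_{k}^{(i)}f=0$ for all $i$ and all $k>0$.
By (\ref{evir}), if $f$ is primary and $f_{r}=0$ for all $r<m$ and
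all $w$, then $f_{m}$ is primary. Since
$\la\omega(t)f\ra=O(t^{-4})$ at infinity, this function is the sum of
its polar parts; this is the usual Ward identity. The same decay
shows that $\la f\ra$ is M\"obius covariant if all $L_{1}^{(i)}f$
vanish. Using $z\mapsto-1/z$ we get
\begin{equation}\label{ecomplement}
\ord_{S}\la f\ra=\ord_{S^{c}}\la f\ra\qquad\text{for primary }f.
\end{equation}

\begin{prop}\label{pfinite}
The fields with legs of given weights $h_{1},\dots,h_{n}$ form a
finite-dimensional space. A field without legs is a scalar, and a
field with one leg of weight $h$ is $u(z)$ for some $u\in V_{h}$.
\end{prop}

\begin{proof}
Put $h=\sum h_{i}$. Applying the operations that define $f$ to the
vectors of Proposition \ref{pcorr}(a), we get $V_{N}$-valued rational
functions $f^{[N]}(z)$ such that
$$q^{h}\la g\,f(qz)\ra=\sum_{N\ge0}q^{N}\la g\cdot(f^{[N]}(z))(0)\ra$$
for all fields $g$. The function $f^{[N]}$ is homogeneous of degree
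$N-h$, and its poles are bounded by Lemma \ref{lorder}. So it lies in
a finite-dimensional space independent of $f$.

Let $f\ne0$ and take $g=f^{\theta}(z')$. The left side is then a
nonzero rational function of $q$. It is regular at $0$ and $\infty$,
by Lemma \ref{lorder} and homogeneity, and it has at most
$\sum_{i,j}(h_{i}+h_{j})=2nh$ poles. Hence $f^{[N]}\ne0$ for some
$N\le2nh$. This proves finite-dimensionality and the case $n=0$. For
$n=1$, translation invariance gives $f=u(z)$ with $u=f^{[h]}$.
\end{proof}

\section{Absence of infinite statistics}
In this section we prove the result on which the classification
rests.

\begin{thm}\label{tstat}
For every nonzero primary field $f$ and every set $S$ of its legs,
$m(f,S)=0$.
\end{thm}

We first reduce to a field with two legs.

\begin{lem}\label{lb}
Suppose that $f\ne0$ is primary and $m=m(f,S)>0$. Then there is a
primary field $b(z,x)$, with both legs of weight $m$, such that
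$b^{\theta}=b$, $\la b\ra\ne0$, and:

(B1) $\ord_{S'\cup\{x\}}\la g\,b(z,x)\ra\ge m$ for every field $g$
and every set $S'$ of legs of $g$;

(B2) for distinct real $z,x$, the form $\la X^{*}X'\,b(z,x)\ra$ on
linear combinations of placed fields is positive semidefinite.
\end{lem}

\begin{proof}
Both $S$ and $S^{c}$ are nonempty, as $m>0$. Put $W=ff^{\theta}$, and
let $\mu$ be the minimum of $\ord_{S'\cup\tilde S}\la gW\ra$ over all
$g$ and $S'$. It exists by Lemma \ref{lorder}. As
$\la gW\ra=\la f^{\theta}gf\ra$, inequality (\ref{ecs}) for $f$ and
$gf$ gives $\mu\ge(m+\mu)/2$. So $\mu\ge m$. By (\ref{ecomplement}),
the same holds for $S^{c}$.

Fuse $\tilde S$ in $W$ to a leg $x$ of weight $m$, using generic
constants $w_{i}\in\HH$ in $f$ and $\bar w_{i}$ in $f^{\theta}$. All
lower coefficients vanish, so the result is primary. Its correlator
is nonzero by the definition of $m$. This correlator has order
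exactly $m$ along $\{x\}$, and hence along the set of remaining legs,
by (\ref{ecomplement}). Fuse those legs in the same way to a leg $z$
of weight $m$. We get a primary field $b=b^{\theta}$ with
$\la b\ra\ne0$. Property (B1) follows from Lemma \ref{lorder}(a). For
real $z,x$, the number $\la X^{*}Xb\ra$ is an iterated limit of
positive multiples of $\la(Xf)^{*}(Xf)\ra$ with $f$ placed in $\HH$.
This gives (B2).
\end{proof}

\begin{lem}\label{lbound}
In the situation of Lemma \ref{lb}, $m\le c/24$.
\end{lem}

\begin{proof}
Put $\varphi(g)=\lim_{z\to+\infty}\la g\,b(z,0)\ra/\la b(z,0)\ra$ and
$T(y)=y^{2}\omega(y)-m$. The Ward identity gives
$$\varphi(T(y')T(y))=\frac{2m\,yy'}{(y-y')^{2}}
+\frac{c}{2}\,\frac{(yy')^{2}}{(y-y')^{4}}.$$
Take $y=ie^{s}$ and $y'=-ie^{s'}$. By (B2),
$$K(t)=-\frac{m}{2\cosh^{2}(t/2)}+\frac{c}{32\cosh^{4}(t/2)}$$
is a positive definite function of $t=s-s'$. Therefore
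$0\le\int_{\R}K(t)\,dt=-2m+c/12$.
\end{proof}

\begin{lem}\label{lincrease}
In the situation of Lemma \ref{lb}, $m(b,\{x\})>m$.
\end{lem}

\begin{proof}
Consider a correlator $\la g\,b(z,0)\ra$ and a set $S'$ of legs of
$g$. Scale the legs in $S'$ by $\epsilon$ and multiply by
$\epsilon^{h_{S'}}$. By (B1) the limit as $\epsilon\to0$ exists. It
is a fusion of $S'\cup\{x\}$ to a leg of weight $m$ at $0$. By Lemma
\ref{lorder}(a) the bound (B1) persists, so such limits can be
iterated over disjoint sets of legs of $g$. For a single leg $x_{j}$
of weight $m$, we call the operation $\lim_{x_{j}\to0}x_{j}^{m}$
{\em absorbing} $x_{j}$. Let $t_{n}(z_{1},\dots,z_{n})$ be the
rational function obtained from
\begin{equation}\label{eG}
\la b(z_{1},x_{1})\cdots b(z_{n},x_{n})\ra
\end{equation}
by setting $x_{n}=0$ and absorbing $x_{1},\dots,x_{n-1}$. It is
homogeneous of degree $-(n+1)m$. By (B1) we have $m(b,\{x\})\ge m$,
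with equality exactly when $t_{2}\ne0$. We assume $t_{2}\ne0$ and
derive a contradiction.

{\em Step 1. The order of absorption does not matter.} By homogeneity
we may take $z_{n}=1$. Let $\mathcal K$ be the Hilbert space defined
by the form $\la X^{*}X'b(1,0)\ra$. In a placed product of copies of
$b$, we can absorb any sequence of $x$-legs, along distinct rays in
$\HH$, as an iterated weak limit in $\mathcal K$. Indeed, the
iterated limits exist for inner products with fixed placed fields.
They also exist for squared norms, where each $S'$ consists of
$x_{j}$ and $\bar x_{j}$, so the vectors are bounded at each stage.

We show by induction on $|J|$ that the result of absorbing the legs
$x_{j}$, $j\in J$, in (\ref{eG}) is independent of the order. By the
induction hypothesis it depends at most on which leg is last. Let
$i<j$ be in $J$. Write the product of the first $n-1$ factors as
$X^{*}X'$, with the $i$th factor in $X^{*}$ and the $j$th in $X'$.
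This restricts the variables to an open set, which is enough by
rationality. Let $\eta,\eta'\in\mathcal K$ be the weak limits
obtained from $X,X'$ by absorbing their legs in $J$, ending with the
$i$th and the $j$th respectively. We can compute $(\eta,\eta')$ by
taking the limits in $X$ first or those in $X'$ first. These two
orders end with $x_{j}$ and with $x_{i}$, which completes the
induction.

{\em Step 2. Vanishing at roots of unity.} Using Step 1, absorb
$x_{1}$ first. This amounts to evaluating $(x_{1}-x_{n})^{m}$ times
(\ref{eG}) at $x_{1}=x_{n}=0$. Interchanging the roles of $x_{1}$ and
$x_{n}$, and using cyclicity, we get
$$t_{n}(z_{2},\dots,z_{n},z_{1})=(-1)^{m}t_{n}(z_{1},\dots,z_{n}).$$
Let $\zeta=e^{-2\pi i/n}$ and $z_{j}=\zeta^{j}$. By homogeneity the
left side is $\zeta^{-m}t_{n}(z_{1},\dots,z_{n})$. If $n>2m$, then
$\zeta^{-m}\ne\pm1$, so
\begin{equation}\label{ezero}
t_{n}(\zeta,\zeta^{2},\dots,\zeta^{n})=0.
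\end{equation}

{\em Step 3. Nonvanishing.} Let $\xi(z_{1},\dots,z_{k})\in\mathcal K$
be obtained from $b(z_{1},x_{1})\cdots b(z_{k},x_{k})$ by absorbing
all the $x_{j}$. By Step 1,
\begin{align*}
(1,\xi(z_{1},\dots,z_{k}))&=t_{k+1}(z_{1},\dots,z_{k},1),\\
\|\xi(z_{1},\dots,z_{k})\|^{2}&=
t_{2k+1}(\bar z_{k},\dots,\bar z_{1},z_{1},\dots,z_{k},1).
\end{align*}
So $t_{k+1}\ne0$ implies $t_{2k+1}\ne0$. As $t_{2}\ne0$, we have
$t_{2k+1}\ne0$ whenever $k$ is a power of $2$.

{\em Step 4. The contradiction.} Choose such a $k\ge m$ and put
$n=2k+1$. By (\ref{ezero}) and Step 3,
$\xi(\zeta^{k+1},\dots,\zeta^{2k})=0$. For a field $g$, let
$E_{g}$ be obtained from
$$\la g\,b(z_{k+1},x_{k+1})\cdots b(z_{2k},x_{2k})\,b(1,0)\ra$$
by absorbing $x_{k+1},\dots,x_{2k}$. At the point $z_{j}=\zeta^{j}$,
the function $E_{g}$ vanishes when the legs of $g$ are in the lower
half plane, and hence identically in those legs. Replace $g$ by
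$\omega(y_{1})\cdots\omega(y_{r})g$ and take residues in the $y$'s at
the points $z_{j}$. Since $L_{-1}^{(j)}=\partial_{z_{j}}$, all
derivatives of $E_{g}$ in $z_{k+1},\dots,z_{2k}$ vanish at that
point. So $E_{g}=0$. Taking for $g$ a product of $k$ copies of $b$
gives $t_{n}=0$, contrary to Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tstat}]
Suppose that $m(f,S)$ takes a positive value on nonzero primary
fields. By Lemma \ref{lbound} there is a largest such value. Lemma
\ref{lincrease} produces a larger one.
\end{proof}

\begin{rem}\label{rmobius}
The conformal vector is needed. Consider the Fock space of operators
$\psi_{n}=\psi_{-n}^{\dagger}$ $(n\ne0)$ with
$\psi_{k}\psi_{n}+\psi_{n}\psi_{k}=|n|\delta_{k+n,0}$. The series
$\psi(x)=\sum\psi_{n}x^{-n-1}$ generates a weak quantum vertex
algebra with a unitary action of $\mathfrak{sl}_{2}$. Here
$f=\psi(z_{1})\psi(z_{2})+\psi(z_{2})\psi(z_{1})$ equals the scalar
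$2(z_{1}-z_{2})^{-2}$, and $m(f,\{z_{1}\})=2$.
\end{rem}

\section{The classification theorem}
In this section we construct a gauge triple from $V$ and prove that
it is unique.

Suppose that a primary field $f$ has a leg $y$ of weight $0$.
Differentiating the expansion of $\omega(t)f$ shows that
$\partial_{y}f$ is primary. Since $\la f^{\theta}f\ra$ has no pole
between the two copies of $y$, we have $m(\partial_{y}f,\{y\})\ge2$.
By Theorem \ref{tstat}, $\partial_{y}f=0$, so the leg can be deleted.

For a finite sequence $a=(h_{1},\dots,h_{n})$ of positive integers,
let $\F(a)$ be the space of primary fields with these weights. If
$h_{i}=h_{j}=h$, the {\em contraction} of the legs $i,j$ of
$f\in\F(a)$ is
$$(-1)^{h}\lim_{z_{i}\to z_{j}}(z_{i}-z_{j})^{2h}f.$$
It is a fusion of weight $0$, so it is a primary field in the other
$n-2$ legs. Contractions of disjoint pairs commute with each other,
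with $\theta$, and with multiplication by other fields.

For $f,g\in\F(a)$, let $(f,g)\in\C$ be obtained from $f^{\theta}g$ by
contracting all corresponding legs. On $\F(h)$, which is the space of
primary vectors in $V_{h}$, this is the given inner product. More
generally, consider primary fields with distinguished legs of weights
$a$, with their other legs placed in $\HH$, and possibly multiplied
by placed factors $\omega(y)$. On their linear combinations,
\begin{equation}\label{epartial}
\la X^{*}X'\ra\text{ with the distinguished legs contracted is
positive semidefinite.}
\end{equation}
To see this, put the $j$th distinguished leg at $x_{j}+iy_{j}$,
multiply the form by $\prod(2y_{j})^{2h_{j}}$, and let $y_{j}\to0$.

\begin{prop}\label{pdefinite}
The form $(\cdot,\cdot)$ on $\F(a)$ is positive definite.
\end{prop}

\begin{proof}
Let $f\ne0$, and let $g_{j}$ be $f^{\theta}f$ with the first $j$
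pairs of legs contracted. We have $\la g_{0}\ra\ne0$. Suppose
$\la g_{j-1}\ra\ne0$. Apply Theorem \ref{tstat} to $g_{j-1}$ and the
$j$th leg of its factor $f$. It says that
$g_{j-1}^{\theta}g_{j-1}$, with the two copies of this leg
contracted, has nonzero correlator. This correlator is a value of the
form (\ref{epartial}): its second argument is the last factor $f$,
with the legs $1,\dots,j$ distinguished. By the Cauchy--Schwarz
inequality, $\la g_{j}\ra\ne0$. Finally $(f,f)=g_{n}\ne0$.
\end{proof}

Let $\ZZ(a)\subset\F(a)$ consist of the {\em central} fields, that
is, those commuting with all fields. It is enough to commute with
$u(z)$ for all primary $u$, because these and $\omega$ generate all
fields. For a primary vector $u$ of positive weight and norm $1$,
let $C_{u}f$ be obtained from $(\theta u)(y')\,f\,u(y)$ by
contracting $y'$ with $y$.

\begin{lem}\label{lcentral}
(a) A linear functional on $\F(a)$ that is invariant under all
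$C_{u}$ has the form $(p,\cdot)$ with $p\in\ZZ(a)$.

(b) Orthogonal projection from $\F(a)$ onto $\ZZ(a)$ preserves
$\la f\ra$.

(c) For each $h>0$ there is a symmetric
$e_{h}=e_{h}^{\theta}\in\ZZ(h,h)$ such that contracting one leg of
$e_{h}$ with a weight $h$ leg of any primary field gives back that
field.
\end{lem}

\begin{proof}
By Propositions \ref{pfinite} and \ref{pdefinite}, the functional is
$(p,\cdot)$ for a unique $p\in\F(a)$. Regard $up$ and $pu$ as fields
with the same legs. Then $\|up\|=\|pu\|=\|p\|$ and
$(up,pu)=(p,C_{u}p)=\|p\|^{2}$. Hence $up=pu$, proving (a).

By cyclicity $\la C_{u}f\ra=\la f\ra$. So (b) follows from (a),
applied to the values of $\la f\ra$ at fixed points.

Contraction of the two legs is an invariant functional on $\F(h,h)$.
By (a) it is given by full contraction with a unique central field
$e_{h}$. Uniqueness shows that $e_{h}$ is symmetric and
$\theta$-invariant. If $f'$ is obtained by contracting $e_{h}$ with a
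leg of $f$, the defining property of $e_{h}$ gives $(g,f')=(g,f)$ for
all $g$. So $f'=f$.
\end{proof}

We use the theorem of Doplicher and Roberts in the following form
(\cite{dr}; see also \cite[Appendix B]{hm}). Consider a symmetric
tensor $C^{*}$-category with direct sums, subobjects, conjugates and
simple unit. If its twist (the partial trace of the symmetry) is the
identity, then it is equivalent, as a symmetric tensor $*$-category,
to the category $\Rep G$ of finite-dimensional unitary modules of a
compact group $G$.

\begin{prop}\label{pGA}
There exist a compact group $G$, finite-dimensional unitary
$G$-modules $X_{h}$ $(h>0)$ with invariant real structures and
faithful sum, and a $G$-finite $*$-algebra $A$ satisfying conditions
(2) and (3) of a gauge triple, such that
$$\ZZ(a)=X_{a}^{G},\qquad\F(a)=(X_{a}\otimes A)^{G},\qquad
\text{where }X_{a}=X_{h_{1}}\otimes\cdots\otimes X_{h_{n}}.$$
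Products, permutations of legs, contractions and $\theta$ correspond
to the products, permutations, contractions and conjugation of
tensors.
\end{prop}

\begin{proof}
Form the category with objects $a$ and $\Hom(a,a')=\ZZ(a',a)$.
Composition is contraction, the tensor product is the product of
fields, and the adjoint is $\theta$. By Lemma \ref{lcentral}(c),
products of the $e_{h}$ give the identities and a unitary symmetry.
The endomorphisms of the empty sequence are the scalars. Full
contraction is a trace, which is positive and faithful by Proposition
\ref{pdefinite}. As the morphism spaces are finite-dimensional, we
have a $C^{*}$-category. The morphism
$e_{h}\in\Hom(\emptyset,(h,h))$ makes $(h)$ conjugate to itself, and
the partial trace of the symmetry is the identity. After adding
direct sums and subobjects we therefore obtain $\Rep G$. Let $X_{h}$
correspond to $(h)$. These modules generate $\Rep G$. Since $e_{h}$
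is symmetric and solves the conjugate equations, it equals
$\sum x_{\alpha}\otimes x_{\alpha}$ for an orthonormal basis of
$X_{h}$. This basis defines the real structure.

Morphisms act on the spaces $\F(a)$ by contraction, so $\F$ extends
to a linear functor on $\Rep G$. Put
$A=\bigoplus_{\lambda}\lambda^{*}\otimes\F(\lambda)$, summed over the
irreducible modules. Then $\F(X)=(X\otimes A)^{G}$ naturally in $X$.
Since morphisms are central fields, the product
$\F(X)\otimes\F(X')\to\F(X\otimes X')$ is natural. So it comes from a
unique equivariant associative product on $A$, with unit spanning
$A^{G}=\F(\emptyset)=\C$. In the same way $\theta$ comes from an
involution of $A$. In components we have
$(f,g)=\sum_{\alpha}f_{\alpha}^{*}g_{\alpha}$. By Schur orthogonality
and Proposition \ref{pdefinite}, the form $\tau(a^{*}a')$ is positive
definite. Cyclicity gives
$\sum\tau(f_{\alpha}g_{\alpha})=\sum\tau(g_{\alpha}f_{\alpha})$ for
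all $f,g\in\F(a)$, and so $\tau$ is a trace. Finally, the center of
$A$ is a $G$-submodule. A field whose components lie in it is
central, so it belongs to $X_{a}^{G}\otimes1$. Thus the center is
$\C1$.
\end{proof}

\begin{prop}\label{pU}
There is a unitary vertex operator algebra $U$ with an action of $G$,
whose space of primary vectors of weight $h>0$ is $X_{h}$, such that
each $p\in\ZZ(a)=X_{a}^{G}$ has the same correlators
$\la\omega(y_{1})\cdots\omega(y_{r})p(z)\ra$ in $U$ as in $V$.
\end{prop}

\begin{proof}
For $\xi\in X_{a}$, define
$\la\omega(y_{1})\cdots\omega(y_{r})\xi(z)\ra$ by replacing $\xi$
with its $G$-average, which is a central field of $V$. These are
rational correlators for generators $\omega$ and $x\in X_{h}$. They
are symmetric under all permutations of the factors, and they satisfy
the Ward identities and the bounds of Lemma \ref{lorder}.

They are also positive in the sense of Proposition \ref{pcorr}(d),
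with $\theta x=\bar x$. Indeed, take finitely many
$\xi_{j}\in X_{a_{j}}$. The $G$-averages of
$\bar\xi_{i}\otimes\xi_{j}$ form a positive element of
$\End_{G}(\bigoplus X_{a_{j}})$. Let $s_{lj}\in\ZZ(a_{l},a_{j})$ be
the entries of its square root. The average of
$\bar\xi_{i}\otimes\xi_{j}$ is then $\sum_{l}s_{li}^{\theta}s_{lj}$
with the legs $a_{l}$ contracted, and (\ref{epartial}) applies.

We now use the standard reconstruction from correlators (cf.
\cite{gg}). Their Laurent coefficients in $|z_{1}|>|z_{2}|>\cdots$
define a functional on the free algebra on symbols $\omega[n]$,
$x[n]$. By M\"obius covariance, this functional is positive for the
involution in (\ref{eadj}). Let $U$ be the quotient by its null
space. It is nonnegatively graded by Lemma \ref{lorder}. The
generating series are mutually local by symmetry and the pole bounds.
The Ward identities say that the $\omega[n]$ satisfy the Virasoro
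relations and that the $x\in X_{h}$ are primary of weight $h$. By the
existence theorem \cite[Section 5.7]{ll}, $U$ is a vertex algebra
with conformal vector $\omega$. The group $G$ acts on it, and the
$X_{h}$ embed isometrically.

It remains to show that a primary vector $u\in U_{m}$ lies in
$X_{m}$, where $X_{0}=\C\vac$. Write $u=\Phi(\xi)$, where $\xi$ lies
in a finite sum $X$ of modules $X_{a}$, and where the $G$-map
$\Phi:X\to U_{m}$ is a linear combination of iterated products of the
tensor factors and copies of $\omega$. Let $\pi\in\End_{G}X$ be the
orthogonal projection onto the submodule generated by $\xi$. Then
$\Phi\pi$ takes values in primary vectors. View $\pi$ as a matrix of
central fields of $V$, and apply to their target legs the products
with $\omega$ and the fusions that define $\Phi$. For each summand
$X_{a}$ we get a central field $q$ with a leg $y$ of weight $m$ and
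further legs $a$. By associativity in $U$, correlators involving $q$
and other such central fields can be computed in $U$, with $q$
replaced by
$$\sum_{\alpha}(\Phi\pi x_{\alpha})(y)\,x_{\alpha}(z).$$
Here $x_{\alpha}$ is a real orthonormal basis of $X_{a}$. In
particular $L_{k}^{(y)}q$ has norm zero for $k>0$, so $q$ is primary.
By Proposition \ref{pGA}, $q$ is a $G$-map $X_{a}\to X_{m}$. It
follows that
$\sum_{\alpha}(\Phi\pi x_{\alpha}-qx_{\alpha})(y)x_{\alpha}(z)$ has
norm zero in $U$. Contracting the legs $a$ in this norm gives
$\sum_{\alpha}\|\Phi\pi x_{\alpha}-qx_{\alpha}\|^{2}=0$. Hence
$u=\Phi\pi\xi\in X_{m}$.

The unitary Virasoro module $U$ is generated by its primary vectors.
So $U_{0}=\C\vac$ and $\dim U_{n}<\infty$. Since $U$ is generated by
Hermitian quasi-primary fields, it is a unitary vertex operator
algebra \cite[Section 5.2]{cklw}.
\end{proof}

We can now prove the main result.

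\begin{thm}\label{tmain}
The assignment $(U,G,A)\mapsto(U\otimes A)^{G}$ is a bijection from
the isomorphism classes of gauge triples onto the isomorphism classes
of unitary nonlocal vertex operator algebras.
\end{thm}

\begin{proof}
Given $V$, take $G,A,U$ from Propositions \ref{pGA} and \ref{pU}. The
primary vectors of weight $h$ in $(U\otimes A)^{G}$ form the space
$(X_{h}\otimes A)^{G}=\F(h)$. So the two algebras have the same
primary vectors, with the same $\theta$. Let $f\in\F(a)$ be a word in
these vectors. Its correlator in $(U\otimes A)^{G}$ is the correlator
of $(1\otimes\tau)f$ in $U$. As $1\otimes\tau$ is the orthogonal
projection onto $\ZZ(a)$, this equals the correlator of $f$ in $V$,
by Lemma \ref{lcentral}(b). By the Ward identity the equality
persists when factors $\omega(y)$ are inserted.

Both algebras are spanned by monomials in the modes of $\omega$ and
of primary vectors, applied to $\vac$. Matching these monomials
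preserves inner products, so it defines a unitary bijection. This
bijection intertwines the generating vertex operators, and hence it
is an isomorphism. If $K$ is the kernel of the action on $A$, then
$(U^{K},G/K,A)$ is a gauge triple with the same algebra of
invariants. This proves surjectivity.

For injectivity, let $V=(U'\otimes A')^{G'}$ for a gauge triple
$(U',G',A')$. We show that our construction returns this triple.
Using multiplication in $A'$ and associativity in $U'$, we represent
each field of $V$ with $n$ legs by a tensor in
$(U'^{\otimes n}\otimes A')^{G'}$. This tensor is unique by
non-degeneracy. Every irreducible $G'$-module occurs among the
primary vectors of $U'$, so the $A'$-components of primary vectors of
$V$ span $A'$. Hence central fields have scalar $A'$-components. The
field $e_{h}$ is then the identity tensor of a $G'$-stable,
$\theta$-stable space $X'_{h}$ of primary vectors, and
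$$\ZZ(a)\subset(X'_{a})^{G'},\qquad\F(a)\subset(X'_{a}\otimes A')^{G'}.$$

The first inclusion is an equality. Indeed, any homogeneous
$v\in U'^{G'}$ is a central vector of $V$. Multiply the identity
morphism of $a$ by $v(y)$, and fuse $y$ with the target legs to
weight $0$. This shows that $\ZZ(a)$ contains the tensor representing
the functional $\xi\mapsto\la v(w_{0})\xi(w)\ra$ on $X'_{a}$. By
non-degeneracy, no nonzero invariant tensor is killed by all these
functionals.

The group $G'$ acts faithfully on $\bigoplus X'_{h}$, because it acts
faithfully on $A'$. By Tannaka duality we may thus identify $G$ with
$G'$ and $X_{h}$ with $X'_{h}$. The second inclusion now gives an
injective equivariant $*$-homomorphism $A\to A'$, which is onto since
the components of primary vectors span $A'$. By comparing
correlators, $U$ is the subalgebra of $U'$ generated by $\omega$ and
the $X'_{h}$. It contains the $U'$-components of all vectors of $V$,
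and in particular it contains $U'^{G}$. If $U\ne U'$, choose an
irreducible submodule of $U^{\perp}$ and its dual in $U$, with dual
bases $u'_{\alpha}$ and $u_{\alpha}$. The series
$\sum Y(u_{\alpha},x)u'_{\alpha}$ is nonzero, but its coefficients
lie in $U'^{G}\cap U^{\perp}=0$. Hence $U=U'$.
\end{proof}

\section{Quantum vertex algebras and twisted tensor products}
In this section we determine which of the algebras in Theorem
\ref{tmain} are quantum vertex algebras, and we apply the result to
twisted tensor products.

Recall from \cite{li1} that $V$ is a {\em weak quantum vertex
algebra} if for all $u,v\in V$ there exist finitely many
$u_{i},v_{i}\in V$, $f_{i}\in\C((x))$, and $k\ge0$ such that
\begin{equation}\label{eslocal}
(x_{1}-x_{2})^{k}Y(u,x_{1})Y(v,x_{2})=(x_{1}-x_{2})^{k}
\sum_{i}f_{i}(x_{2}-x_{1})Y(v_{i},x_{2})Y(u_{i},x_{1}).
\end{equation}
It is a {\em quantum vertex algebra} if these relations come from a
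unitary rational quantum Yang--Baxter operator $\mathcal S(x)$
satisfying the vacuum, shift and hexagon axioms
\cite[Definition 3.5]{ls}.

Write $V=(U\otimes A)^{G}=F(U)$, and let $\sigma$ denote the flip.
Multiplication in $A$ gives natural isometries
$J:F(X)\otimes F(X')\to F(X\otimes X')$. We say that $A$ has {\em
full multiplicity} if equality always holds in (\ref{emult}). In that
case, choose unitary identifications $F(\lambda)\cong\lambda$ for the
irreducible modules. Then $J$ becomes a unitary Drinfeld twist, or
dual $2$-cocycle, of $G$ (see \cite{w}), and $V$ becomes the space
$U$ with vertex operator map $Y_{U}(x)J$.

\begin{thm}\label{tquantum}
For a unitary nonlocal vertex operator algebra $V$ with gauge triple
$(U,G,A)$, the following are equivalent:

(a) $V$ is a weak quantum vertex algebra.

(b) $A$ has full multiplicity, so that $V$ is a Drinfeld twist of
$U$.

(c) $V$ is a quantum vertex algebra with $\mathcal S$ independent of
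$x$.
\end{thm}

\begin{proof}
Assume (a). By locality and non-degeneracy of $U$, relation
(\ref{eslocal}) gives
\begin{equation}\label{eflip}
\sigma J(u\otimes v)=\sum_{i}f_{i}(x)J(v_{i}\otimes u_{i})
\quad\text{in }U\otimes U\otimes A\otimes\C((x)).
\end{equation}
Take constant terms. Let $\lambda\subset U$ be irreducible, let
$v\in F(\lambda)$, and project the first tensor factor equivariantly
onto $\lambda$. Since the $A$-components of the vectors $u$ span $A$,
we obtain $A\cdot F(\lambda)\subset F(\lambda)\cdot A$ inside
$\lambda\otimes A$. Let $p\in(\End\lambda\otimes A)^{G}$ be the
projection associated, as before (\ref{emult}), with an orthonormal
basis of $F(\lambda)$. Then $(1-p)ap=0$ for all $a\in A$, so $p$
commutes with $A$. As the center of $A$ is trivial, $p$ lies in
$\End_{G}\lambda$, so $p=0$ or $p=1$. Thus $\dim F(\lambda)$ is $0$
or $\dim\lambda$. The modules of the second kind are closed under
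duals, and under tensor constituents by (\ref{emult}) and the
injectivity of $J$. Since $G$ acts faithfully on $A$, they include
all irreducible modules. This proves (b).

Assume (b). Then $J$ is bijective, and $\beta=J^{-1}\sigma J$ is a
symmetry on $V\otimes V$ that is natural for $G$-maps. The vacuum,
$\D$ and the coefficients of $Y_{U}(x)$ are $G$-maps. So
$\mathcal S=\beta\sigma$ is a unitary Yang--Baxter operator
satisfying the vacuum, shift and hexagon axioms. Locality of $U$
gives (\ref{eslocal}) with
$\sum f_{i}\,v_{i}\otimes u_{i}=\beta(u\otimes v)$. Hence (c) holds,
and (c) clearly implies (a).
\end{proof}

Li and Sun proved that smash products are twisted tensor products
\cite[Proposition 4.4]{ls}. In the unitary case we have a converse.
We use their notions of a twisting operator
$R(x):V^{2}\otimes V^{1}\to V^{1}\otimes V^{2}\otimes\C((x))$ and of
the twisted tensor product $V^{1}\otimes_{R}V^{2}$.

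\begin{coro}\label{ctwisted}
Let $V^{1},V^{2}$ be unitary vertex operator algebras and let $R(x)$
be an invertible twisting operator. Suppose that
$V^{1}\otimes_{R}V^{2}$ is a unitary nonlocal vertex operator algebra
whose grading and form extend those of $V^{1}$ and $V^{2}$. Then
there are an abelian group $\Gamma$ of unitary vertex algebra
automorphisms of $V^{1}$ and an algebra grading
$V^{2}=\bigoplus_{g\in\Gamma}V^{2}(g)$ such that
$$R(x)(v\otimes u)=gu\otimes v\qquad
\text{for }u\in V^{1},\ v\in V^{2}(g).$$
Thus $V^{1}\otimes_{R}V^{2}$ is a smash product over $\C[\Gamma]$.
\end{coro}

\begin{proof}
By \cite[Proposition 3.9]{ls}, the twisted tensor product is a weak
quantum vertex algebra, so Theorem \ref{tquantum} applies. By
\cite[Proposition 2.6]{ls}, $R(x)$ gives a relation (\ref{eslocal})
between $V^{2}$ and $V^{1}$. Hence (\ref{eflip}) shows that $R(x)$ is
a restriction of $\beta$. Therefore $r=R\sigma$ is a constant unitary
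operator on $V^{1}\otimes V^{2}$ that preserves both gradings and
commutes with $\D\otimes1$.

One axiom of a twisting operator reads
$r(Y(x)\otimes1)=(Y(x)\otimes1)r^{23}r^{13}$. By skew symmetry of
$V^{1}$, the same holds with $r^{13}r^{23}$. As $Y(x)$ is injective,
$r^{13}$ and $r^{23}$ commute. So the entries of $r$, viewed as a
matrix of operators on $V^{2}$, commute with one another. On each
weight space of $V^{2}$ they generate a $*$-algebra, because on each
finite-dimensional block $r^{\dagger}=r^{-1}$ is a polynomial in $r$.
Diagonalizing them, we get $V^{2}=\bigoplus_{g}V^{2}(g)$, with
$r=g\otimes1$ on $V^{1}\otimes V^{2}(g)$ for distinct unitary
operators $g$. The axiom above says that each $g$ is an automorphism.
The same argument with the factors interchanged shows that the
operators $g$ commute. The remaining axiom of a twisting operator
says that the decomposition is an algebra grading by the group they
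generate.
\end{proof}

\end{document}
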